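# A total variation Cox approximation for branching Brownian motion in $\mathbb R^d$, and the extremal process in every norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Kim, Lubetzky, Mallein and Zeitouni proved that the particles of largest Euclidean norm in a branching Brownian motion converge weakly to a decorated Cox process. We prove a Cox cluster approximation in total variation, with a polynomial rate. It holds uniformly over all Borel sets that are empty with probability bounded away from zero. We then determine the extremal process for an arbitrary norm: the centering, all subsequential limits, and a necessary and sufficient condition for convergence.

## 1. Introduction

Consider binary branching Brownian motion (BBM) in $\mathbb R^d$, $d\ge1$, with branching rate 1, started at the origin. Write $\mathcal N_t$ for the particles alive at time $t$, $X_r(u)$ for their ancestral positions, and $(\mathcal F_t)$ for the filtration. Let $p_t$ be the standard heat kernel. Let $\mathbb S$ be the unit sphere, with surface measure $d\theta$ (counting measure if $d=1$). Put

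$$e_\lambda(r,x)=e^{\lambda\cdot x-(1+|\lambda|^2/2)r},\qquad W_r(\lambda)=\sum_{u\in\mathcal N_r}e_\lambda(r,X_r(u)),$$

$$D_r(\theta)=\sum_{u\in\mathcal N_r}\big(\sqrt2r-\theta\cdot X_r(u)\big)\,e_{\sqrt2\theta}(r,X_r(u)).$$

For fixed parameters these martingales have almost sure limits $W(\lambda)$ and $D(\theta)$. We fix jointly measurable versions, with $W(\lambda)=0$ for $|\lambda|\ge\sqrt2$. We integrate them only against deterministic measures, so by Fubini's theorem the choice of version is immaterial.

### 1.1 Previous results

In dimension one, Bramson [7] and Lalley and Sellke [15] showed that the maximum $M_t$ satisfies

$$\mathbb P\Big(M_t\le\sqrt2t-\tfrac3{2\sqrt2}\log t+x\Big)\to\mathbb E\exp\big(-C_*D(1)e^{-\sqrt2x}\big)$$

for a constant $C_*>0$. The extremal process converges to a decorated Cox process [1, 3]. We denote its decoration by $\mathcal D$; this is a point process on $(-\infty,0]$ with an atom at $0$.

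For $d\ge2$, Mallein [18] proved that the largest Euclidean norm is tight around $\sqrt2t+\frac{d-4}{2\sqrt2}\log t$. Kim, Lubetzky and Zeitouni [13] proved convergence in law. Stasiński, Berestycki and Mallein [21] constructed the measure $D(\theta)d\theta$.

The main theorem of Berestycki, Kim, Lubetzky, Mallein and Zeitouni [5] states that the directions and centered Euclidean norms converge in law to a decorated Cox process. Its intensity is proportional to $D(\theta)d\theta\,e^{-\sqrt2x}dx$ and its decoration is $\mathcal D$. Kim and Zeitouni [14] strengthened this by finding the weak limit of the full $d$-dimensional clusters. These theorems concern the Euclidean norm, hold in the sense of weak convergence, and give no rate.

Two recent papers are related. Graham, Mytnik and Ryzhik [11] showed that $D$ is nowhere locally bounded when $d\ge2$. Guo, Wang and Zhou [12] proved the Hamel–Nadirashvili conjecture, which classifies entire solutions of the Fisher–KPP equation. Neither result is used here.

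### 1.2 A Cox approximation for every target

Fix $t$ and a measurable $f:\mathbb R^d\to[0,1]$. Mark each $u\in\mathcal N_t$ independently with probability $f(X_t(u))$. For $r\le t$, let

$$v(r,x)=1-\mathbb E_x\prod_{u\in\mathcal N_{t-r}}\big(1-f(X_{t-r}(u))\big).$$

This is the probability that a particle at $x$ at time $r$ has a marked descendant. For $s<t$, call a particle of $\mathcal N_s$ *successful* if it has a marked descendant. Define

$$\Xi=\sum_{u\in\mathcal N_s\text{ successful}}\delta_{X_s(u)},\qquad \rho_s(y)=e^sp_s(y)W(y/s),\qquad\Lambda(dy)=\rho_s(y)v(s,y)\,dy.$$

We write $\mathrm{Poi}(\Lambda)$ for the law of the Poisson process with intensity $\Lambda$, and $|\Lambda|$ for the total mass.

**Theorem 1.** For each $\delta\in(0,1)$ there is $C=C(d,\delta)$ with the following property. Suppose that $s\ge3$ and

$$(\log s)^{20}\le L\le\min(s^{1/3},\,t-s).\tag{1}$$

Then, for every $f$ with $v(0,0)\le1-\delta$,

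$$\mathbb E\,d_{TV}\big(\mathrm{Law}(\Xi\mid\mathcal F_L),\,\mathrm{Poi}(\Lambda)\big)\le C\,\frac{(\log s)^7}{\sqrt L}.$$

**Corollary 2.**

(a) For large $t$, put $s=t-t^{1/3}$. Start independent BBMs from the points of a Cox process with intensity $\rho_s(y)dy$, and let $\mathcal Y_t$ be their configuration after time $t-s$. Let $\mathcal X_t=\sum_{u\in\mathcal N_t}\delta_{X_t(u)}$. For every Borel set $A$ with $\mathbb P(\mathcal X_t(A)=0)\ge\delta$,

$$d_{TV}\big(\mathrm{Law}(\mathcal X_t|_A),\,\mathrm{Law}(\mathcal Y_t|_A)\big)\le C(d,\delta)\,(\log t)^7\,t^{-1/6}.$$

(b) As $s\to\infty$, uniformly over $t,L$ satisfying (1) and over all measurable $f:\mathbb R^d\to[0,1]$,

$$\mathbb E\,\Big|\,\mathbb E\Big[\prod_{u\in\mathcal N_t}(1-f(X_t(u)))\,\Big|\,\mathcal F_L\Big]-e^{-|\Lambda|}\Big|\to0.$$

The process $\mathcal Y_t$ does not depend on $A$, and no regularity or symmetry of $A$ is required. The setting of [5] corresponds to the complement of a Euclidean ball.

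### 1.3 The extremal process in every norm

A *gauge* is a function $h(x)=\max_{p\in\mathcal P}p\cdot x$, where $\mathcal P\subset\mathbb R^d$ is compact and $\max_{p\in\mathcal P}|p|=1$. Every norm is a constant multiple of a gauge. Define

$$S_t=\int_{\mathbb S}e^{-2t(1-h(\theta))}d\theta,\qquad\mu_t(d\theta)=S_t^{-1}e^{-2t(1-h(\theta))}d\theta,$$

$$m_t=\sqrt2t+\frac{d-4}{2\sqrt2}\log t+\frac1{\sqrt2}\log S_t,\qquad\mathcal E_t=\sum_{u\in\mathcal N_t}\delta_{(X_t(u)/|X_t(u)|,\ h(X_t(u))-m_t)}.$$

**Theorem 3.** Let $t\to\infty$ along any sequence, and let $h$ be a gauge, possibly depending on $t$.

(a) The variables $\max_uh(X_t(u))-m_t$ are tight.

(b) Suppose $\mu_t\to\mu$ weakly. Then $\mathcal E_t$ converges in law, for the vague topology on $\mathbb S\times\mathbb R$, to

$$\sum_i\sum_{r\in\mathcal D_i}\delta_{(\theta_i,\ \xi_i+r)}.$$

Here the $\mathcal D_i$ are independent copies of $\mathcal D$. Given the BBM, the points $(\theta_i,\xi_i)$ form a Poisson process with intensity

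$$C_*\pi^{-(d-1)/2}\,D(\theta)\,\mu(d\theta)\ \sqrt2e^{-\sqrt2x}dx.$$

The convergence holds jointly with any $\mathcal F_\infty$-measurable random variable. Moreover,

$$\mathbb P\big(\max_uh(X_t(u))\le m_t+x\big)\to\mathbb E\exp\Big(-C_*\pi^{-(d-1)/2}e^{-\sqrt2x}\int D\,d\mu\Big).$$

(c) Conversely, if $\mathcal E_t$ converges in law, then $\mu_t$ converges weakly.

To my knowledge, Theorem 1 is new in every dimension, and Theorem 3 is new for $d\ge2$ beyond Euclidean norms and their lower-dimensional projections. I do not claim that the rate in Theorem 1 is optimal.

**Examples.**

1. For $h=|\cdot|$, the measure $\mu_t$ is uniform and we recover the theorem of [5]. Our numerical prefactor differs from the one printed there. As a check, $h(x)=x_1$ gives $S_t\sim(\pi/t)^{(d-1)/2}$, and (b) then reduces exactly to the Lalley–Sellke formula.

2. Let $h$ be the normalized $\ell^p$ norm, $p\ne2$. On $\mathbb S$ it is maximal at the $2d$ axis directions if $p>2$, and at the $2^d$ diagonal directions if $p<2$. Near each maximizer, $1-h$ is asymptotic to a positive multiple of the squared distance. So $\mu$ is uniform on the maximizers, and the logarithmic correction is $-\frac3{2\sqrt2}\log t$ in every dimension.

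3. Let $\mathcal P\subset\mathbb S$ be any nonempty closed set of directions. Then $2(1-h(\theta))=\mathrm{dist}(\theta,\mathcal P)^2$. Hence $S_t\asymp t^{-(d-1)/2}N(\mathcal P,t^{-1/2})$, where $N$ is the covering number, and
$$\max_{\theta\in\mathcal P}\max_u\theta\cdot X_t(u)=\sqrt2t-\tfrac3{2\sqrt2}\log t+\tfrac1{\sqrt2}\log N(\mathcal P,t^{-1/2})+O_{\mathbb P}(1).$$

4. For $d\ge2$, let $\mathcal P\subset\mathbb S$ span $\mathbb R^d$ and be the union of two disjoint symmetric closed sets. Choose them so that the ratio of their covering numbers has lower limit $0$ and upper limit $\infty$. Cantor sets that branch on alternating, rapidly growing ranges of scales have this property. Then $h$ is a fixed norm for which $\mu_t$, and hence $\mathcal E_t$, does not converge.

**Method and credit.** Barriers, truncated moments and the use of the Feynman–Kac formula go back to Bramson [7]. Restarting BBM from a Cox process is modelled on the auxiliary process of Arguin, Bovier and Kistler [3]. Truncated martingales are used as in [21]. The normalization in Section 3 is motivated by Madaule's theorem [16] that near-critical additive martingale limits, suitably rescaled, converge to the derivative martingale limit.

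The main new step is Lemma 7. It controls the expected number of successful ancestors near the front using only the assumption $v(0,0)\le1-\delta$.

## 2. Standard tools

Throughout, $B$ is a Brownian motion. We use the many-to-one formula freely, together with the following results.

**(T1) Many-to-two formula.** Start one particle at time $r_0$, and kill particles on leaving a given space-time domain. For $F\ge0$, let $Y$ be the sum of $F(X_\sigma(u))$ over survivors at time $\sigma$. Let $\bar F(r,x)$ be the mean of this sum when started from $(r,x)$. The off-diagonal part of $\mathbb EY^2$ equals

$$2\int_{r_0}^\sigma\mathbb E\sum_{u\text{ alive at }r}\bar F(r,X_r(u))^2\,dr.$$

In particular, it is at most $2(\sigma-r_0)\|\bar F\|_\infty\mathbb EY$.

**(T2) McKean and Feynman–Kac** (see [7]). The function $\Phi(\tau,x)=v(t-\tau,x)$ solves the KPP equation $\partial_\tau\Phi=\frac12\Delta\Phi+\Phi(1-\Phi)$. For $r\le\sigma\le t$,

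$$v(r,x)=e^{\sigma-r}\,\mathbb E_{r,x}\Big[v(\sigma,B_\sigma)\exp\Big(-\int_r^\sigma v(\tau,B_\tau)d\tau\Big)\Big].\tag{2}$$

**(T3) Martingale limits** [6, 15, 19]. For fixed parameters, almost surely:

- $0<W(\lambda)<\infty$ if $|\lambda|<\sqrt2$, and $W_r(\lambda)\to0$ otherwise;
- $0<D(\theta)<\infty$, and $\min_u(\sqrt2r-\theta\cdot X_r(u))\to\infty$.

Also $\mathbb P(D(\theta)>x)\sim1/(\sqrt2x)$ as $x\to\infty$ [4, 17]. This tail is used only for Theorem 3(c).

**(T4) Gärtner's theorem** ([10]; see also [9, 20]). Let $\Phi$ solve the KPP equation with a nonzero, continuous, compactly supported initial condition taking values in $[0,1]$. Then

$$\inf\{\Phi(\tau,x):|x|\le\sqrt2\tau-(d+2)\log\tau\}\to1\qquad(\tau\to\infty).$$

This is weaker than the sharp result, in which the delay is $\frac{d+2}{2\sqrt2}\log\tau$.

**(T5) One-dimensional extremes.** This is used only for Theorem 3. Let $g:\mathbb R\to[0,1)$ be continuous with compact support, or let $g=\mathbf 1_{(x_0,\infty)}$. For one-dimensional BBM put

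$$u_g(\ell,z)=1-\mathbb E\prod_{u\in\mathcal N_\ell}\big(1-g(X_\ell(u)-\sqrt2\ell-z)\big).$$

The two descriptions of the limiting Laplace functional in [3] give

$$\lim_{\ell\to\infty}\sqrt{\tfrac2\pi}\int_0^\infty ze^{\sqrt2z}u_g(\ell,z)\,dz=\Psi(g),\tag{3}$$

where

$$\Psi(g)=C_*\int_{\mathbb R}\sqrt2e^{-\sqrt2x}\,\mathbb E\Big[1-\prod_{r\in\mathcal D}(1-g(x+r))\Big]dx.$$

By [2, Corollary 10], for large $\ell$ and $x>1$,

$$\mathbb P\Big(M_\ell>\sqrt2\ell-\tfrac3{2\sqrt2}\log\ell+x\Big)\le Cxe^{-\sqrt2x-x^2/(4\ell)}.\tag{4}$$

We also need two elementary estimates.

**A global barrier.** For $T,w\ge1$, let

$$G(T,w)=\{|X_r(u)|<\sqrt2r+w\text{ for all }r\le T,\ u\in\mathcal N_r\}.$$

Then

$$\mathbb P(G(T,w)^c)\le C(T+w)^de^{-\sqrt2w}.\tag{5}$$

Indeed, choose at most $C(T+w)^d$ directions such that every $x$ with $|x|\le\sqrt2T+w$ satisfies $\theta\cdot x\ge|x|-1$ for one of them. At the first crossing, one of the corresponding mean-one martingales $W_r(\sqrt2\theta)$ is at least $e^{\sqrt2(w-1)}$. Doob's inequality gives (5).

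**Poisson approximation** (in the style of Le Cam [8]). If a finite point process $\xi$ has intensity $\mathsf m$ with $|\mathsf m|\le1$, then

$$d_{TV}(\mathrm{Law}(\xi),\mathrm{Poi}(\mathsf m))\le\mathbb E\big[|\xi|(|\xi|-1)\big]+|\mathsf m|^2.\tag{6}$$

To see this, compare $\xi$ with the process of intensity $\mathsf m$ that has at most one point. We have $\mathbb P(\xi=0)\ge1-|\mathsf m|$. On one-point configurations, the law of $\xi$ is dominated by $\mathsf m$, with missing mass $\mathbb E[|\xi|;|\xi|\ge2]$. So the distance is at most $\mathbb E[|\xi|(|\xi|-1)]$. The same comparison for $\mathrm{Poi}(\mathsf m)$ gives the second term.

Finally, the usual coupling shows that $d_{TV}(\mathrm{Poi}(\mathsf m),\mathrm{Poi}(\mathsf m'))$ is at most the total variation norm of $\mathsf m-\mathsf m'$.

## 3. Martingales up to the critical sphere

For $\lambda\in\mathbb R^d$, write

$$\theta=\lambda/|\lambda|,\qquad\kappa=\sqrt2-|\lambda|,\qquad Z_r(u)=\sqrt2r-\theta\cdot X_r(u),$$

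with $\theta=\mathbf e_1$ if $\lambda=0$. Under the many-to-one formula with weight $e_\lambda$, the process $Z$ becomes a Brownian motion with drift $\kappa$, started at $0$. Denote its expectation by $\mathbf E^\kappa$.

Let $\mathcal A=\{\min_{[0,L]}Z>-w\}$. For $\kappa\ge0$ and $0<w\le\sqrt L$, Girsanov's theorem and the reflection principle give

$$\mathbf E^\kappa\big[e^{-\kappa(Z_L-2w)^+};\mathcal A\big]\le e^{2\kappa w-\kappa^2L/2}\,\mathbf P^0(\mathcal A)\le e^2\frac w{\sqrt L}.\tag{7}$$

On the closed ball $\mathbb B=\{|\lambda|\le\sqrt2\}$, define

$$q(z)=\int_0^{z^+}e^{-2\kappa x}dx,\qquad K_r(\lambda)=\sum_{u\in\mathcal N_r}e_\lambda(r,X_r(u))\,q(Z_r(u)).$$

By (T3), all $Z_r(u)$ are eventually positive. From then on, $2\kappa K_r(\lambda)=W_r(\lambda)-W_r((\sqrt2+\kappa)\theta)$ if $\kappa>0$, and $K_r(\lambda)=D_r(\theta)$ if $\kappa=0$. So for each $\lambda\in\mathbb B$, almost surely,

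$$K_r(\lambda)\to K(\lambda):=\begin{cases}W(\lambda)/(2\kappa),&\kappa>0,\\ D(\theta),&\kappa=0.\end{cases}$$

**Lemma 4.** For large $L$ and $0\le a\le\sqrt L/2$, there is an event $H$ with $\mathbb P(H^c)\le e^{-\sqrt2a}/L$ such that, for every $\lambda\in\mathbb B$,

$$\mathbb E[K_L(\lambda);H]\le a+C\log L,\qquad\mathbb E\big[|K(\lambda)-K_L(\lambda)|;H\big]\le C\frac{(a+\log L)^2}{\sqrt L}.$$

*Proof.* Let $100\log L\le w\le\sqrt L$. For $r\in[L,2L]$, define

$$K_r^+=\sum_ue_\lambda(r,X_r(u))\,q(Z_r(u)+w)\,\mathbf 1\{Z(u)>-w\text{ on }[0,r]\},$$

$$K_r^-=\sum_ue_\lambda(r,X_r(u))\,q(Z_r(u)-2w)\,\mathbf 1\{Z(u)>-w\text{ on }[0,L],\ Z(u)>2w\text{ on }[L,r]\}.$$

Both are martingales, because $q$ is Lipschitz, $q(0)=0$, and $\frac12q''+\kappa q'=0$ on $(0,\infty)$. On $G(r,w)$ we have $K_r^-\le K_r\le K_r^+$. Since $\mathbb EK_L^+=q(w)$, it follows that

$$\mathbb E[K_L;G(L,w)]\le w.\tag{8}$$

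Next, $q(z+w)-q(z-2w)\le3we^{-\kappa(z-2w)^+}$. By (7),

$$\mathbb E[K_{2L}^+-K_{2L}^-]=\mathbb E[K_L^+-K_L^-]\le Cw^2/\sqrt L.$$

We now bound the increment of $K^-$. Note that $e_\lambda=e^{-\kappa^2r/2-|\lambda|Z}$. If $\kappa\le1$, each summand of $K_r^-$ is at most $\sup_{z\ge2w}ze^{-0.4z}$. If $\kappa>1$, it is at most $e^{-L/2}$. In both cases it is at most $L^{-10}$. By (T1) and the independence of subtrees,

$$\mathbb E(K_{2L}^--K_L^-)^2\le(1+2L)L^{-10}\,\mathbb EK_L^-\le L^{-8}.$$

Combining these bounds,

$$\mathbb E\big[|K_{2L}-K_L|;G(2L,w)\big]\le Cw^2/\sqrt L.\tag{9}$$

Put $L_j=2^jL$, $w_j=a+(100+d)\log L_j$, and $H=\bigcap_{j\ge0}G(2L_j,w_j)$. The bound on $\mathbb P(H^c)$ follows from (5). The first expectation is bounded by (8), and the second by summing (9) over $j$. ∎

Taking $a=0$, we get for every finite deterministic measure $\nu$ on $\mathbb B$

$$\mathbb E\Big[1\wedge\int|K-K_L|\,d\nu\Big]\le\frac1L+C|\nu|\frac{(\log L)^2}{\sqrt L}.\tag{10}$$

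In particular, $\int K\,d\nu<\infty$ almost surely. We record two further consequences.

**(K1)** *If $\nu_n\to\nu$ weakly on $\mathbb B$ and $\nu(\{0\})=0$, then $\int K\,d\nu_n\to\int K\,d\nu$ in probability.*

This follows from (10), since the function $K_L$ is almost surely bounded on $\mathbb B$ and continuous away from $0$.

**(K2)** *For each $\eta>0$ there is $c>0$ such that $\mathbb P(K_L(\lambda)<c)\le\eta$ for all large $L$ and all $\lambda\in\mathbb B$.*

By rotation invariance it suffices to consider $\lambda\in[0,\sqrt2]\mathbf e_1$. On this segment $K_L$ is continuous, and $K_L(\lambda)\to K(\lambda)$ in probability uniformly in $\lambda$, by (10). So the laws of the $K(\lambda)$ form a weakly compact family. None of them charges $0$, hence $\sup_\lambda\mathbb P(K(\lambda)\le2c)\to0$ as $c\to0$. The uniform convergence now gives (K2).

## 4. Proof of Theorem 1

Assume (1) and $v(0,0)\le1-\delta$. Constants depend only on $d$ and $\delta$. By increasing $C$ in the theorem, we may assume that $s$ is large.

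### 4.1 The function $v$ is small behind the front

**Lemma 5.** If $0\le r\le t-1$ and $z=\sqrt2r-|x|\ge0$, then $v(r,x)\le C(2+r)^{d+2}e^{-z/6}$.

*Proof.* Choose $R_0$ so that the principal Dirichlet eigenvalue of $-\frac12\Delta$ on the ball of radius $R_0$ is $1/4$. Let $\psi$ be the positive eigenfunction with maximum $1/2$, extended by zero. Put $\eta=v(r,x)$, which we may assume positive.

By (2),

$$\eta\le e\,\big(p_1*v(r+1,\cdot)\big)(x),\qquad v(r-1,\cdot)\ge p_2*v(r+1,\cdot).$$

Also $p_2(y-x')\ge c\,p_1(y-x)$ for all $y$ when $|x'-x|\le R_0$. Hence $v(r-1,\cdot)\ge c_0\eta\,\psi(\cdot-x)$ for a constant $c_0\in(0,1)$.

The function $c_0\eta e^{\tau/4}\psi$ is a subsolution of the KPP equation as long as it is at most $1/2$. This holds up to time $\tau_0=4\log(1/(c_0\eta))$. So $v(r_0,\cdot)\ge\psi(\cdot-x)$, where $r_0=r-1-\tau_0$.

If $r_0\ge0$, the comparison principle, (T4) and $v(0,0)\le1-\delta$ force

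$$\sqrt2r_0\le|x|+(d+2)\log(2+r)+C.$$

This inequality is trivial if $r_0<0$. Thus $\sqrt2\tau_0\ge z-(d+2)\log(2+r)-C$. The claim follows because $c_0\eta=e^{-\tau_0/4}$ and $4\sqrt2<6$. ∎

For the rest of this section, set

$$w=(\log s)^2,\qquad G=G(L,w),\qquad\sigma\in[s,s+L-1].$$

Thus $w^{10}\le L\le s^{1/3}$ and $\sigma\le t-1$.

Call a path *inner* if $|B_r|\le\sqrt2r-w$ on $[L,\sigma]$. Call it *outer* if $|B_r|<\sqrt2r+w$ on $[L,\sigma]$. By Lemma 5, $v\le e^{-w/7}$ along every inner path. For $r\in[L,\sigma]$, define

$$\bar v(r,x)=e^{\sigma-r}\,\mathbb E_{r,x}\big[v(\sigma,B_\sigma);\ |B_\tau|\le\sqrt2\tau-w\text{ on }[r,\sigma]\big].$$

This vanishes unless $|x|\le\sqrt2r-w$. Restricting (2) to these paths therefore gives

$$\bar v\le2v,\qquad\bar v\le2e^{-w/7}.\tag{11}$$

### 4.2 Conditional intensities

For $y\in\mathbb R^d$, put $\lambda=y/\sigma$ and $z=\sqrt2\sigma-|y|$, so that $\kappa=z/\sigma$. Let $Q_x^y$ be the law of the Brownian bridge from $(L,x)$ to $(\sigma,y)$. Define

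$$R_y(x)=e^{-L}\frac{p_{\sigma-L}(y-x)}{p_\sigma(y)},\qquad I(y)=\sum_{u\in\mathcal N_L}R_y(X_L(u))\,Q^y_{X_L(u)}(\text{inner}).$$

Define $I^{\rm out}(y)$ in the same way using outer paths. Given $\mathcal F_L$, the inner particles at time $\sigma$ have intensity $e^\sigma p_\sigma(y)I(y)\,dy$, and likewise for outer particles. Finally, let $J(y)=2\kappa K_L(\lambda)$ if $z\ge0$, and $J(y)=0$ otherwise.

**Lemma 6.** For all $y$,

$$\mathbb E\big[|I(y)-J(y)|+|I^{\rm out}(y)-J(y)|;G\big]\le Cw^2\Big(\frac{\kappa^+}{\sqrt L}+\frac1s\Big).$$

*Proof.* All terms vanish if $z\le-w$, so assume $z>-w$. A Gaussian computation gives

$$R_y(x)=e_\lambda(L,x)\Big(\frac\sigma{\sigma-L}\Big)^{d/2}\exp\Big(-\frac{|x-L\lambda|^2}{2(\sigma-L)}\Big).$$

Since $L^2/s\le1/L$, on $G$ we have, uniformly in $u$,

$$R_y(X_L(u))=(1+O(1/L))\,e_\lambda(L,X_L(u)).\tag{12}$$

Under $Q_x^y$, the process $Z_r=\sqrt2r-\theta\cdot B_r$ is a bridge from $\zeta=\sqrt2L-\theta\cdot x$ to $z$. It stays above a level $a$ with probability

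$$\pi_a(\zeta)=1-\exp\Big(-\frac{2(\zeta-a)^+(z-a)^+}{\sigma-L}\Big).$$

Put

$$U=\sum_uR_y(X_L(u))\,\pi_{-w}(Z_L(u)),\qquad V=\sum_uR_y(X_L(u))\,\pi_{2w}(Z_L(u)).$$

We show that $I$, $I^{\rm out}$ and $J$ lie between $V$ and $U$ up to small errors, and then bound $U-V$.

*Step 1: $I$ and $I^{\rm out}$.* Clearly $I\le I^{\rm out}\le U$. Let

$$\mathcal T=\{|B_r-r\lambda|^2\le rw\text{ for all }r\in[L,\sigma]\}.$$

A path in $\mathcal T$ with $Z>2w$ on $[L,\sigma]$ is inner. Indeed, it satisfies $-\sqrt{rw}\le\theta\cdot B_r\le\sqrt2r-2w$, and hence

$$|B_r|^2\le(\sqrt2r-2w)^2+rw\le(\sqrt2r-w)^2.$$

By the many-to-one formula, $\mathbb E(V-I)^+$ is therefore at most the probability of $\mathcal T^c$ for the bridge from $(0,0)$ to $(\sigma,y)$.

For that bridge, $(B_r-r\lambda)/r$ is a Brownian motion evaluated at time $1/r-1/\sigma$. A union bound over dyadic intervals of $r$ gives

$$\mathbb E(V-I)^+\le C(\log s)e^{-cw}\le1/s.$$

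*Step 2: $J$.* Let

$$J'=\sum_uR_y(X_L(u))\big(1-e^{-2Z_L(u)^+z^+/\sigma}\big).$$

By (12) and (8), $\mathbb E[|J-J'|;G]\le C\kappa^+w/L$. Clearly $J'\le U$. On $G$, each $\zeta=Z_L(u)$ is at most $3L$, so $(\zeta-2w)^+/(\sigma-L)\le\zeta^+/\sigma$. Thus $V\le J'$ on $G$.

*Step 3: $U-V$.* By (12),

$$\mathbb E[U-V;G]\le2\,\mathbf E^\kappa\big[(\pi_{-w}-\pi_{2w})(Z_L);\mathcal A\big].$$

Optional stopping gives $\mathbf E^\kappa[Z_L+w;\mathcal A]\le w+\kappa^+L$.

If $z\le4w$, then $\pi_{-w}(\zeta)\le Cw(\zeta+w)/s$ for $\zeta>-w$, and $\kappa^+L\le w$. The expectation is then at most $Cw^2/s$.

If $z>4w$, then $(z-2w)/(\sigma-L)\in[\kappa/2,2\kappa]$. In the formula for $\pi_{-w}$, first replace $z+w$ by $z-2w$, and then replace $\zeta+w$ by $(\zeta-2w)^+$. For $\zeta>-w$ this gives

$$\pi_{-w}(\zeta)-\pi_{2w}(\zeta)\le\frac{Cw(\zeta+w)}s+12\kappa w\,e^{-\kappa(\zeta-2w)^+}.$$

By (7), the expectation is at most $Cw(w+\kappa L)/s+C\kappa w^2/\sqrt L$. Since $L/s\le L^{-1/2}$, the lemma follows. ∎

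### 4.3 The expected number of successful particles

Let

$$n_\sigma(dy)=e^\sigma p_\sigma(y)v(\sigma,y)\,dy.$$

This is the unconditional intensity of the successful particles at time $\sigma$. To integrate the error in Lemma 6 against $n_s$, we need $\int\kappa^+dn_s$ to be bounded and $|n_s|$ to be much smaller than $s$.

**Lemma 7.** We have $\displaystyle\int\kappa^+dn_s\le C$ and $\displaystyle|n_s|\le Cs\,w^{3/2}/\sqrt L$.

*Proof. Step 1: away from the front.* We claim that

$$b_\sigma:=\int_{\{z\ge w^3\}}\kappa\,dn_\sigma\le C\qquad\text{for all }\sigma\in[s,s+L-1].\tag{13}$$

For $z\ge w^3$, Lemma 6 gives $\mathbb E[|I/(2\kappa)-K_L(\lambda)|;G]\le C/w$. By (K2) and (5), there is $c>0$ such that $\mathbb P(I(y)<c\kappa)\le\delta/8$ for all such $y$.

We may assume $b_\sigma>0$. Consider the probability measure $\kappa\,dn_\sigma/b_\sigma$ on $\{z\ge w^3\}$. By Markov's inequality, with probability at least $1-\delta/4$ it gives mass at least $1/2$ to $\{I\ge c\kappa\}$. On that event, (11) gives

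$$\frac{cb_\sigma}2\le\int I\,dn_\sigma=\sum_{u\in\mathcal N_L}\bar v(L,X_L(u))\le2\sum_{u\in\mathcal N_L}v(L,X_L(u)).$$

By the branching property,

$$\delta\le1-v(0,0)=\mathbb E\prod_{u\in\mathcal N_L}\big(1-v(L,X_L(u))\big)\le\frac\delta4+e^{-cb_\sigma/4}.$$

This proves (13). It also gives the crude bound

$$|n_\sigma|\le e^\sigma\,\mathbb P(|B_\sigma|\ge\sqrt2\sigma-w^3)+Cs\le e^{2w^3}.\tag{14}$$

*Step 2: a contraction.* Let $\sigma<\sigma+\tau$ both lie in $[s,s+L-1]$, and let $w^3\le k\le s$. The Gaussian tail bound gives $n_\sigma(z<-w)\le1$. By (13), $n_\sigma(z>k)\le Cs/k$.

It remains to bound the mass of the shell $\Gamma=\{-w\le z\le k\}$. By (2), $v(\sigma,\cdot)\le e^\tau p_\tau*v(\sigma+\tau,\cdot)$. Hence

$$n_\sigma(\Gamma)\le\int\mathbb P(B_\sigma\in\Gamma\mid B_{\sigma+\tau}=y')\,n_{\sigma+\tau}(dy').$$

Under this conditioning, $B_\sigma$ is an isotropic Gaussian with variance at least $\tau/2$ in each coordinate.

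The norm of a Gaussian vector with identity covariance has a density bounded uniformly in the mean. To see this, integrate the Gaussian density over a sphere cube by cube, noting that every sphere has area at most $C$ in each unit cube. The conditional probability above is therefore at most $Ck/\sqrt\tau$. We obtain, for a constant $C_1\ge1$,

$$|n_\sigma|\le\frac{C_1k}{\sqrt\tau}\,|n_{\sigma+\tau}|+\frac{Cs}k.\tag{15}$$

Choose

$$j=\lceil2w^3\rceil,\qquad\tau=(L-1)/j,\qquad k=\sqrt\tau/(eC_1).$$

Since $L\ge w^{10}$, we have $w^3\le k\le s$. Iterating (15) $j$ times from $\sigma=s$ and using (14),

$$|n_s|\le e^{-j}e^{2w^3}+Cs/k\le Cs\,w^{3/2}/\sqrt L.$$

Finally, $\int\kappa^+dn_s\le b_s+w^3|n_s|/s\le C$. ∎

### 4.4 Conclusion

Take $\sigma=s$, and put $\varepsilon=w^{7/2}/\sqrt L=(\log s)^7/\sqrt L$. Lemmas 6 and 7 give

$$\mathbb E\Big[\int\big(|I-J|+|I^{\rm out}-J|\big)dn_s;\,G\Big]\le C\varepsilon.\tag{16}$$

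Let $\Xi'$ be the part of $\Xi$ formed by inner particles. On $G(s,w)\subset G$, every particle is outer. Since $G\in\mathcal F_L$, (5) and (16) give

$$\mathbb P(\Xi\ne\Xi')\le\mathbb P(G(s,w)^c)+\mathbb E\Big[\int(I^{\rm out}-I)\,dn_s;\,G\Big]\le C\varepsilon.\tag{17}$$

Given $\mathcal F_L$, the process $\Xi'$ is a sum of independent processes $\xi_u$, $u\in\mathcal N_L$, with total intensity $I\,dn_s$. The conditional mean of $|\xi_u|$ is $\bar v(L,X_L(u))\le2e^{-w/7}$. By (T1) and (11), its second factorial moment is at most $4se^{-w/7}\,\bar v(L,X_L(u))$. Summing (6) over $u$ and using $\mathbb EI\le1$,

$$\mathbb E\,d_{TV}\big(\mathrm{Law}(\Xi'\mid\mathcal F_L),\mathrm{Poi}(I\,dn_s)\big)\le Cse^{-w/7}|n_s|\le C\varepsilon.\tag{18}$$

Let $\nu$ be the image of $2\kappa^+dn_s$ under $y\mapsto y/s$. It is a deterministic measure on $\mathbb B$, and $|\nu|\le C$ by Lemma 7. Since $\Lambda(dy)=W(y/s)\,n_s(dy)$,

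$$d_{TV}\big(\mathrm{Poi}(I\,dn_s),\mathrm{Poi}(\Lambda)\big)\le1\wedge\Big(\int|I-J|\,dn_s+\int|K_L-K|\,d\nu\Big).$$

By (5), (10) and (16), the expectation of the right side is at most $C\varepsilon$. Together with (17) and (18), this proves Theorem 1. ∎

**Proof of Corollary 2.** (a) Take $f=\mathbf 1_A$ and $L=s^{1/3}$. Given the successful particles, their subtrees are independent BBMs conditioned to have a particle in $A$ at time $t$. So $\mathcal X_t|_A$ is obtained from $\Xi$ by a Markov kernel. By Poisson thinning, the same kernel maps the Cox process directed by $\Lambda$ to $\mathcal Y_t|_A$. Neither averaging nor applying a kernel increases total variation distance.

(b) Fix $\delta\in(0,1)$. If $v(0,0)\le1-\delta$, apply Theorem 1 to the event $\{\Xi=0\}$. The error is at most $C(\log s)^{-3}$.

Otherwise, choose $\alpha\in(0,1)$ so that, for the marking function $\alpha f$, the probability of no mark is exactly $\delta$. Both random variables in (b) are nonnegative and decreasing in $f$. Comparing with $\alpha f$, their expectations are at most $\delta$ and $\delta+C(\log s)^{-3}$ respectively. Let $s\to\infty$ and then $\delta\to0$. ∎

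## 5. Proof of Theorem 3

A gauge is 1-Lipschitz and satisfies $\theta_0\cdot x\le h(x)\le|x|$ for some $\theta_0\in\mathbb S$. Hence $ct^{-(d-1)/2}\le S_t\le C$. So $a_t:=m_t-\sqrt2t$ satisfies

$$|a_t|\le C\log t,\qquad e^{\sqrt2a_t}=t^{(d-4)/2}S_t.\tag{19}$$

All estimates below are uniform in $h$.

### 5.1 Parts (a) and (b)

Assume $\mu_t\to\mu$. Let $g=1-e^{-\phi}$ with $0\le\phi\in C_c(\mathbb S\times\mathbb R)$, or let $g(\theta,x)=\mathbf 1_{\{x>x_0\}}$. Choose $M$ so that $g=0$ when $x\le-M$. Constants may now depend on $g$. Set

$$f(x)=g\big(x/|x|,\,h(x)-m_t\big),\qquad L=\ell=t^{1/4},\qquad s=t-\ell,\qquad w=(\log t)^2.$$

Let $\nu_t$ be the image of $2\kappa^+dn_s$ under $y\mapsto y/s$, so that $|\Lambda|=\int K\,d\nu_t$. Identify $\theta\in\mathbb S$ with $\sqrt2\theta\in\partial\mathbb B$. We will show that

$$\nu_t\to\pi^{-(d-1)/2}\,\Psi(g(\theta,\cdot))\,\mu(d\theta)\quad\text{weakly on }\mathbb B.\tag{20}$$

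In the coordinates $y=(\sqrt2s-z)\theta$, with $0\le z\le\sqrt2s$, the measure $2\kappa^+dn_s$ equals

$$(2\pi s)^{-d/2}\,\frac{2z}s\,(\sqrt2s-z)^{d-1}\,e^{\sqrt2z-z^2/(2s)}\,v(s,y)\,dz\,d\theta.\tag{21}$$

*Step 1: localization.* Put $b(\theta)=\sqrt2t(1-h(\theta))$ and $\beta=|y|-h(y)$. A marked descendant of a particle at $y$ must be at distance at least $\sqrt2\ell+\chi$ from $y$, where $\chi=z+\beta+a_t-M$. The many-to-one formula and the Gaussian tail bound give

$$e^{\sqrt2z}v(s,y)\le t^C\exp\big(-\sqrt2\beta-\chi^2/(2\ell)\big).$$

If $z>\ell$, then $\chi\ge\ell/2$. If $z\le\ell$ and $b(\theta)>w$, then $\beta\ge w/2$. Both regions therefore have mass $o(1)$ under (21).

From now on assume $z\le\ell$ and $b(\theta)\le w$. In this region $\beta=b(\theta)+o(1)$ and $y/s=\sqrt2\theta+o(1)$. Also, (21) equals

$$(1+o(1))\,\pi^{-(d-1)/2}\,t^{(d-4)/2}\sqrt{\tfrac2\pi}\;ze^{\sqrt2z}\,v(s,y)\,dz\,d\theta.\tag{22}$$

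*Step 2: the gauge is locally almost linear.* Let $p_x\in\mathcal P$ attain the maximum defining $h(x)$. Since $|p_x|\le1$,

$$\big|p_x-x/|x|\big|^2\le2\big(1-h(x/|x|)\big).$$

If $|x-y|\le3\ell$, then $x/|x|=\theta+O(\ell/t)$. Since $b(\theta)\le w$, it follows that $|p_x-\theta|\le C\sqrt{\ell/t}$. Moreover,

$$p_y\cdot(x-y)\le h(x)-h(y)\le p_x\cdot(x-y).$$

As $\ell^{3/2}/\sqrt t\to0$, we obtain, uniformly for $|x-y|\le3\ell$,

$$h(x)-m_t=\theta\cdot(x-y)-\sqrt2\ell-\big(z+a_t+b(\theta)\big)+o(1).\tag{23}$$

By the many-to-one formula, the probability that some descendant ends farther than $3\ell$ from $y$ is at most $e^{-3\ell}$.

*Step 3: reduction to one dimension.* Fix $\eta>0$, and partition $\mathbb S$ into finitely many cells of diameter at most $\eta$. Let $g_\theta^+(x)$ and $g_\theta^-(x)$ be the supremum and infimum of $g(\theta',x')$ over $\theta'$ within $\eta$ of the cell of $\theta$ and $|x'-x|\le\eta$. These are finitely many functions, each of the type allowed in (T5).

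Write $a=a_t+b(\theta)$, so that $|a|\le2w$. For large $t$, Step 2 gives

$$u_{g_\theta^-}(\ell,z+a)-e^{-3\ell}\le v(s,y)\le u_{g_\theta^+}(\ell,z+a)+e^{-3\ell}.\tag{24}$$

The terms $e^{-3\ell}$ contribute mass $o(1)$ to (22).

By (4), each $\tilde g=g_\theta^\pm$ satisfies

$$\int_{\mathbb R}e^{\sqrt2z}u_{\tilde g}(\ell,z)\,dz\le C\ell^{-1/2},\qquad\int_{\ell/2}^\infty ze^{\sqrt2z}u_{\tilde g}(\ell,z)\,dz\to0.$$

Now change variables, and use $|(z-a)^+-z^+|\le2w=o(\sqrt\ell)$ together with (3). Uniformly in $|a|\le2w$, this gives

$$\sqrt{\tfrac2\pi}\int_0^\ell ze^{\sqrt2z}u_{\tilde g}(\ell,z+a)\,dz=e^{-\sqrt2a}\big(\Psi(\tilde g)+o(1)\big).$$

By (19), $t^{(d-4)/2}e^{-\sqrt2a}\,d\theta=\mu_t(d\theta)$. Also $\mu_t(b>w)\to0$. Combining this with (22) and (24), the angular marginal of $\nu_t$ lies, up to errors of mass $o(1)$, between the two measures

$$\pi^{-(d-1)/2}\,\Psi(g_\theta^\pm)\,\mu_t(d\theta).$$

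By dominated convergence and local finiteness of $\mathcal D$, the functional $\Psi$ is continuous under uniform convergence with a common compact support. For indicators, $\Psi(\mathbf 1_{(x_0,\infty)})=C_*e^{-\sqrt2x_0}$. In both cases $\theta\mapsto\Psi(g(\theta,\cdot))$ is continuous. By compactness of $\mathbb S$, the functions $\Psi(g_\theta^\pm)$ converge to it uniformly as $\eta\to0$. This proves (20).

*Step 4: conclusion.* By Corollary 2(b), (20) and (K1),

$$\mathbb E\Big[\prod_u(1-f(X_t(u)))\,\Big|\,\mathcal F_L\Big]\to\exp\Big(-\pi^{-(d-1)/2}\int\Psi(g(\theta,\cdot))\,D(\theta)\,\mu(d\theta)\Big)\quad\text{in }L^1.$$

For $g=1-e^{-\phi}$, the right side is the conditional Laplace functional of the limit process in (b). Since $L\to\infty$, we may test this convergence against any bounded $\mathcal F_k$-measurable variable. By approximation, the same holds for any bounded $\mathcal F_\infty$-measurable variable. This proves the joint convergence.

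The choice $g=\mathbf 1_{\{x>x_0\}}$ gives the law of the maximum. Part (a) follows because the probability measures on $\mathbb S$ form a weakly compact set, and $0<\int D\,d\mu<\infty$ almost surely for each of them. ∎

*Remark.* Starting the BBM at a point $x_*$ amounts to replacing $f$ by $f(x_*+\cdot)$. This adds $\theta\cdot x_*$ to (23), so it multiplies $D(\theta)$ by $e^{\sqrt2\theta\cdot x_*}$ in the limit. Arbitrary starting points, as in [5], are therefore covered.

### 5.2 Part (c)

We first show that, for every nonzero finite measure $\mu$ on $\mathbb S$,

$$\mathbb E\Big[x\wedge\int D\,d\mu\Big]\sim\frac{|\mu|}{\sqrt2}\log x\qquad(x\to\infty).\tag{25}$$

By scaling, assume $|\mu|=1$. Jensen's inequality bounds the left side below by $\mathbb E[x\wedge D(\theta)]$. By (T3), this is asymptotic to $(\log x)/\sqrt2$.

For the upper bound, apply Lemma 4 with $a=(\log x)/\sqrt2$ and $L=a^4$. The left side of (25) is at most

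$$x\,\mathbb P(H^c)+\int\mathbb E[D(\theta);H]\,\mu(d\theta)\le a+C\log a.$$

This proves (25).

Now suppose that $\mathcal E_t$ converges in law, and let $\mu$ be any subsequential limit of $\mu_t$. By (b), for every Borel set $A\subset\mathbb S$, the limit process has no point in $A\times(x,\infty)$ with probability

$$\mathbb E\exp\Big(-C_*\pi^{-(d-1)/2}e^{-\sqrt2x}\int_AD\,d\mu\Big).$$

So the law of the limit process determines the law of $\int_AD\,d\mu$. By (25), it determines $\mu(A)$. Hence $\mu_t$ has only one subsequential limit, and it converges by compactness. ∎
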